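\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\uu}{\underline u}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Degenerate Hessian equations on exterior domains]
{Exterior Hessian equations and the generalized Minkowski inequality via a scale invariant approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiao's theorem on the homogeneous $k$-Hessian equation outside a smooth, $(k-1)$-convex, starshaped domain, and of the resulting Minkowski inequality with its equality case. We approximate the equation by uniformly elliptic equations with the same symmetries, so that one comparison lemma gives all the decay estimates.
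\end{abstract}

\maketitle

\section{Introduction}

Agostiniani, Fogagnolo and Mazzieri \cite{AFM} used the $p$-capacitary potential of a smooth bounded domain $\Omega\subset\R^n$ to bound $\int_{\p\Omega}|H|^p$ from below by a power of the $p$-capacity. Their method compares an integral over $\p\Omega$ with its counterpart at infinity, where the potential is almost radial. Xiao \cite{X} carried out this program for the problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
&S_k(D^2u)=0&&\text{in } E:=\R^n\setminus\bar\Omega,\\
&u=-1&&\text{on }\p\Omega,\\
&u(x)\to0&&\text{as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
Here $S_k$ is the $k$-th elementary symmetric function of the eigenvalues, and $1\le k<n/2$ throughout. The radial model is
\[\mu(x)=-|x|^{-\al},\qquad \al=\frac nk-2>0.\]

\begin{definition}
Let $\Gamma_k$ be the cone of symmetric matrices with $S_1,\dots,S_k>0$. A $C^{1,1}$ function $v$ is \textbf{$k$-admissible} if $D^2v\in\bar\Gamma_k$ almost everywhere. Let $\nu$ be the outer unit normal of $\Omega$, let $\II=D\nu$ be the second fundamental form of $\p\Omega$, and put $\sigma_j=S_j(\II)$, $\sigma_0=1$. We call $\Omega$ \textbf{$(k-1)$-convex} if $\sigma_1,\dots,\sigma_{k-1}>0$. As in \cite{X}, \textbf{starshaped} means that $\p\Omega$ is the radial graph of a smooth positive function $\rho$ on $\Sn$, so that $x\cdot\nu>0$.
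\end{definition}

We give a new proof of the next two statements, which contain Theorem 1.2 and Corollary 1.1 of \cite{X}.

\begin{theorem}\label{thm}
Let $\Omega$ be $(k-1)$-convex and starshaped. Then \eqref{main} has a unique $k$-admissible solution $u\in C^{1,1}(\bar E)$. It satisfies $-1\le u<0$ and
\begin{equation}\label{decay}
|x||Du|+|x|^2|D^2u|\le C|u|,\qquad x\cdot Du\ge c|u|,
\end{equation}
with $c,C>0$. In particular, every level set $\{u=s\}$, $s\in[-1,0)$, is regular. Moreover, $u$ is $C^2$ outside a ball, and there is $\gamma=\gamma(\Omega,k)>0$ such that
\begin{equation}\label{asym}
|x|^j\Big|D^j\Big(\frac u\mu-\gamma\Big)\Big|\to0\quad\text{as }|x|\to\infty,\qquad j=0,1,2.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
With $\Omega,u,\gamma$ as above, for every $\beta\ge\frac{n-2k}{n-k}$,
\begin{equation}\label{mink}
\int_{\p\Omega}|Du|^{k+\beta}\sigma_{k-1}\ge|\Sn|\binom{n-1}{k-1}\al^{k+\beta}\gamma^{k-\beta/\al}.
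\end{equation}
The choice $\beta=n-2k$ eliminates $\gamma$:
\[\int_{\p\Omega}|Du|^{n-k}\sigma_{k-1}\ge|\Sn|\binom{n-1}{k-1}\Big(\frac{n-2k}{k}\Big)^{n-k}.\]
For each such $\beta$, equality holds exactly when $\Omega$ is a ball.
\end{corollary}

Xiao approximates \eqref{main} by equations $S_k(D^2u)=f_\e(x)>0$ on large rings. She estimates the solutions on both boundary components, and obtains their decay from interior estimates of the type of Chou and Wang \cite{CW}. Ma and Zhang \cite{MZ} independently treated convex domains, with a different $f_\e$ and weighted global estimates. Z.~Zhang \cite[Section 2]{Z} recently extended their scheme to starshaped domains by gluing a global subsolution. Further monotone quantities were found by Yin and Zhou \cite{YZ}.

In these constructions the right hand side $f_\e$ breaks the translation and dilation invariance of \eqref{main}. We instead write the equation as $F(D^2u)=0$, with $F$ concave and homogeneous of degree one, and solve
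\[F(D^2u)+\e\Delta u=0\]
on all of $E$. This equation is uniformly elliptic and invariant under all similarities. If $X$ is an infinitesimal similarity, then $\pm Xu$ and $X^2u$ can be compared with $u$ itself, and \eqref{decay} reduces to estimates on $\p\Omega$. No estimate on an outer boundary, no Bernstein or Pogorelov computation, and no gluing is needed. The corollary then follows from Green's formula, applied directly to the $C^{1,1}$ solution.

Several ingredients are borrowed. The subsolution and the Kato inequality are from \cite{X}, as is the use of a blow-down, which follows \cite{KV}. The rank-one argument for the subsolution is that of \cite{CNS} and \cite[Lemma 2.1]{Z}. The boundary estimate is the classical one of \cite{CNS,G}, and the quantity $x\cdot Du$ is used in \cite{MZ}. Second derivatives along rotations go back to Krylov's work on degenerate equations, see \cite{ITW}; Gao, Ma, Yu and Zhang \cite{GMYZ} combine rotations with dilations to prove Hessian decay for complex Hessian equations. Closest to our estimates is the work of Zhang, Zhang and Zhu \cite[Proposition 3.2]{ZZZ}. They use the same $F$ and its invariances in convex rings, where uniform ellipticity comes from the strict convexity of the level sets. Regularization by a multiple of the trace is familiar in conformal geometry, see for instance \cite{DN}. Our treatment of equality imitates the proof of Liouville's rigidity theorem by the Piola identity.

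Apart from textbook facts, we quote two general regularity results, both stated below. One is the Evans--Krylov theorem. The other is Savin's small perturbation theorem, which is needed only to pass from $C^1$ to $C^2$ convergence at infinity.

Sections \ref{s-app} and \ref{s-sub} contain the approximate problem and the subsolution. In Sections \ref{s-est} and \ref{s-dec} we prove \eqref{decay} and solve \eqref{main}. Section \ref{s-asy} completes the proof of Theorem \ref{thm}, and Section \ref{s-mon} proves Corollary \ref{cor}.

\section{The approximate problem}\label{s-app}

We write $E_r=B_r\setminus\bar\Omega$, $\theta=x/|x|$, and $(y\otimes z)x=(z\cdot x)y$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,k,\Omega$.

Recall from \cite{CNS} that $\Gamma_k$ is an open convex cone which contains the positive definite matrices. Also, $S_k=0$ on $\p\Gamma_k$, and the matrix $S_k^{ij}=\p S_k/\p M_{ij}$ is nonnegative on $\bar\Gamma_k$.

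\subsection{Global barriers}
For a unit vector $e$ let $M_e=I-\frac nk\,e\otimes e$. Then
\[D^2\mu=\al|x|^{-\al-2}M_\theta,\qquad S_j(M_e)=\binom nj\Big(1-\frac jk\Big),\]
so $D^2\mu\in\p\Gamma_k$. Fix $R_0$ with $\bar\Omega\subset B_{R_0}$. Our lower barrier is $R_0^\al\mu$. Our upper barrier is the harmonic function $h<0$ on $E$ which equals $-1$ on $\p\Omega$ and tends to $0$ at infinity.

\subsection{A uniformly elliptic equation}
For a symmetric matrix $M$ and $0<\e<1$, set
\[F(M)=\max\{t: M-tI\in\bar\Gamma_k\},\qquad F_\e(M)=F(M)+\e\tr M.\]
By the properties of $\Gamma_k$, the function $F$ is concave, nondecreasing, positively homogeneous of degree one and orthogonally invariant. It satisfies $F(M+tI)=F(M)+t$ and $F(M)\le\frac1n\tr M$. It vanishes exactly on $\p\Gamma_k$, so the admissible solutions of $S_k=0$ are the solutions of $F=0$. For $N\ge0$,
\[\e\tr N\le F_\e(M+N)-F_\e(M)\le(1+\e)\tr N,\]
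so $F_\e$ is uniformly elliptic. Finally,
\begin{equation}\label{sign}
F_\e\ge0\ \text{ on }\bar\Gamma_k,\qquad\quad F_\e(M)=0\ \Longrightarrow\ \tr M\ge0\ \text{ and }\ M\notin\Gamma_k.
\end{equation}

We use the theorem of Evans \cite{E} and Krylov \cite{K} in the following form; see \cite[Chapters 6 and 9]{CC} and \cite[Theorems 1.2 and 1.4]{SS}.

\begin{theorem}[Evans--Krylov]\label{EK}
Let $G$ be concave and uniformly elliptic with $G(0)=0$, let $U$ be a smooth bounded domain, and let $\varphi\in C^\infty(\p U)$. Then the problem $G(D^2v)=0$ in $U$, $v=\varphi$ on $\p U$, has a solution $v\in C^{2,\eta}(\bar U)$, where $\eta>0$ depends only on $n$ and the ellipticity constants. For concentric balls $B'\Subset B$,
\[\|v\|_{C^{2,\eta}(\bar U\cap B')}\le K\big(\|v\|_{L^\infty(U\cap B)}+\|\varphi\|_{C^3(\p U\cap B)}\big),\]
where $K$ depends only on $n$, the ellipticity constants, the radii and $\p U\cap B$.
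\end{theorem}

\begin{lemma}\label{exist}
There is $u^\e\in C^2(\bar E)$ such that $F_\e(D^2u^\e)=0$ in $\bar E$, $u^\e=-1$ on $\p\Omega$,
\begin{equation}\label{C0}
\max\{-1,R_0^\al\mu\}\le u^\e\le h,
\end{equation}
and $|x||Du^\e|+|x|^2|D^2u^\e|\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Solve $F_\e(D^2v)=0$ in $E_R$, with $v=-1$ on $\p\Omega$ and $v=0$ on $\p B_R$. By \eqref{sign} and the comparison principle, $\max\{-1,R_0^\al\mu\}\le v\le0$. Keep $\e$ fixed and let $R\to\infty$. By Theorem \ref{EK}, a subsequence converges in $C^2_{\rm loc}(\bar E)$ to a solution $u^\e$ with the same bounds. It is subharmonic by \eqref{sign}, so $u^\e\le h$. For the last assertion, apply the interior estimate to $u^\e(rx)$ on $\{\frac12<|x|<2\}$, where this function tends to zero uniformly as $r\to\infty$.
\end{proof}

\section{Construction of the subsolution}\label{s-sub}

If a $C^2$ function $v$ is constant on $\p\Omega$, then differentiating $Dv=v_\nu\nu$ along $\p\Omega$ gives, for the restriction of the quadratic form $D^2v$,
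\begin{equation}\label{tang}
D^2v|_{\nu^\perp}=v_\nu\,\II.
\end{equation}
The next lemma will give both the subsolution and the double normal estimate.

\begin{lemma}\label{rank}
Let $\mathcal K$ be a compact set of pairs $(M,e)$, with $M$ symmetric and $|e|=1$, such that $S_j(M|_{e^\perp})>0$ for $j\le k-1$. Then there is $T$ such that $M+t\,e\otimes e\in\Gamma_k$ for all $(M,e)\in\mathcal K$ and $t\ge T$.
\end{lemma}

\begin{proof}
Expanding the principal minors gives $S_j(M+t\,e\otimes e)=S_j(M)+tS_{j-1}(M|_{e^\perp})$.
\end{proof}

Following \cite{X}, let $g(x)=|x|/\rho(\theta)$. On $\p\Omega$ we have $g=1$, $g_\nu>0$ and
\[D^2(g^N)=N\big(D^2g+(N-1)g_\nu^2\,\nu\otimes\nu\big).\]
By \eqref{tang} and Lemma \ref{rank}, this matrix lies in $\Gamma_k$ for a fixed large $N$. By homogeneity, $D^2(g^N)\in\Gamma_k$ on all of $\R^n\setminus\{0\}$. Put $R_1=2^{1/\al}R_0$ and
\[\uu=-1+\delta(g^N-1),\]
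with $\delta>0$ so small that $\uu\le-\frac12$ on $\p B_{R_1}$. On this sphere $u^\e\ge-\frac12$ by \eqref{C0}. Hence the comparison principle gives
\begin{equation}\label{sandwich}
\uu\le u^\e\le h\quad\text{in }E_{R_1},\qquad\text{with equality on }\p\Omega.
\end{equation}

\section{Estimates for the approximate problem}\label{s-est}

In this section $u=u^\e$, and the constants do not depend on $\e$.

\subsection{A comparison lemma}
Since $F_\e$ is concave and homogeneous, for each $x$ there is a symmetric matrix $(F^{ij}(x))$ with $F^{ij}(x)M_{ij}\ge F_\e(M)$ for all $M$, and with equality at $M=D^2u(x)$. Taking $M$ of rank one shows that $(F^{ij})\ge\e I$. Thus $L=F^{ij}\p_{ij}$ obeys the weak maximum principle for $C^2$ functions, which needs no regularity of the coefficients, and
\begin{equation}\label{L}
Lu=0,\qquad Lv\ge F_\e(D^2v)\quad\text{for all }v\in C^2.
\end{equation}
A \emph{similarity field} is a vector field $X(x)=Ax+b$ such that $A+A^T$ is a multiple of $I$. We write
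\[Xu=X\cdot Du,\qquad X^2u=X(Xu)=D^2u(X,X)+AX\cdot Du.\]

\begin{lemma}\label{key}
Let $X$ be a similarity field, and let $w$ be one of $Xu$, $-Xu$, $X^2u$.
\begin{itemize}
\item[(a)] If $v\in C^2(\bar E_R)$, $Lv\le0$ in $E_R$ and $w\le v$ on $\p E_R$, then $w\le v$ in $E_R$.
\item[(b)] If $w\le K$ on $\p\Omega$ for a constant $K$ of either sign, then $w\le K|u|$ in $E$.
\end{itemize}
\end{lemma}

\begin{proof}
The flow $\phi_t$ of $X$ consists of similarities, so $u_t=u\circ\phi_t$ solves $F_\e(D^2u_t)=0$ where it is defined. By \eqref{L}, $L(u_t-u)\ge0$. Therefore, for $t>0$, the functions
\[\frac{u_t-u}{t},\qquad\frac{u_{-t}-u}{t},\qquad\frac{u_t+u_{-t}-2u}{t^2}\]
are subsolutions of $L$. As $t\to0$ they converge locally uniformly in $E$ to $Xu$, $-Xu$ and $X^2u$. So $\max_{\bar U}(w-v)=\max_{\p U}(w-v)$ for every open $U\Subset E_R$, and exhausting $E_R$ proves (a).

By Lemma \ref{exist}, $w$ and $u$ tend to zero at infinity. Hence (a) applies to $v=-Ku+s$ for any $s>0$ and all large $R$. This gives (b).
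\end{proof}

\subsection{$C^1$ estimates}
By \eqref{sandwich}, $\uu_\nu\le u_\nu\le h_\nu$ on $\p\Omega$. Together with Lemma \ref{key}(b) for constant fields, this gives
\begin{equation}\label{C1}
c\le u_\nu\le C\quad\text{on }\p\Omega,\qquad |Du|\le C\quad\text{in }E.
\end{equation}

\subsection{$C^2$ boundary estimates}

\begin{lemma}\label{C2}
We have $|D^2u|\le C$ on $\p\Omega$.
\end{lemma}

\begin{proof}
The tangential derivatives are bounded by \eqref{tang} and \eqref{C1}.

For the mixed derivatives, fix $x_0\in\p\Omega$ and a unit tangent vector $\tau$ at $x_0$. Put $\nu_0=\nu(x_0)$, $\xi=D_\tau\nu(x_0)$ and
\[X(x)=\tau+(\xi\otimes\nu_0-\nu_0\otimes\xi)(x-x_0).\]
The function $X\cdot\nu$ on $\p\Omega$ vanishes at $x_0$. So does its derivative in any tangent direction $\tau'$, which equals $-\xi\cdot\tau'+\II(\tau,\tau')$. Hence $|Xu|=u_\nu|X\cdot\nu|\le C|x-x_0|^2$ on $\p\Omega$. By \eqref{C1}, the bound $|Xu|\le C|x-x_0|^2$ holds on $\p B_{R_1}$ as well. Choose $\delta_1>0$ with $D^2\uu-2\delta_1I\in\Gamma_k$ on $\bar E_{R_1}$, and let
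\[v=u-\uu+\delta_1|x-x_0|^2.\]
Then $Lv\le0$ by \eqref{L} and \eqref{sign}, and $v\ge\delta_1|x-x_0|^2$ by \eqref{sandwich}. Lemma \ref{key}(a) gives $|Xu|\le Cv$ in $E_{R_1}$. Both sides vanish at $x_0$, and $\xi\cdot Du(x_0)=0$, so at this point
\[|u_{\tau\nu}|=|(Xu)_\nu|\le Cv_\nu\le C.\]

Finally, write $D^2u=M+u_{\nu\nu}\,\nu\otimes\nu$ on $\p\Omega$. We have shown that $|M|\le C$ and $M|_{\nu^\perp}=u_\nu\II$ with $c\le u_\nu\le C$. So the pairs $(M,\nu)$ lie in a compact set as in Lemma \ref{rank}, independent of $\e$. By \eqref{sign}, $D^2u\notin\Gamma_k$ and $\Delta u\ge0$. The first fact gives $u_{\nu\nu}<T$, and the second gives $u_{\nu\nu}\ge-C$.
\end{proof}

\section{The decay estimates}\label{s-dec}

\begin{proposition}\label{dec}
The function $u=u^\e$ satisfies \eqref{decay} with constants independent of $\e$.
\end{proposition}

\begin{proof}
Fix $x_0\in E$ and a unit vector $e$. With $\theta_0=x_0/|x_0|$, let
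\[X(x)=Ax,\qquad A=(e\cdot\theta_0)I+e\otimes\theta_0-\theta_0\otimes e.\]
This is a similarity field with $\|A\|\le3$ and $X(x_0)=|x_0|e$. By \eqref{C1} and Lemma \ref{C2}, $Xu\le C$ and $X^2u\le C$ on $\p\Omega$. So Lemma \ref{key}(b) gives, at $x_0$,
\[|x_0|\,u_e\le C|u|,\qquad |x_0|^2u_{ee}+A^2x_0\cdot Du\le C|u|.\]
Since $e$ is arbitrary, we get $|x||Du|\le C|u|$, and then $|x|^2D^2u\le C|u|\,I$. The lower bound for $D^2u$ follows from $\Delta u\ge0$.

Next take $X(x)=x$. On $\p\Omega$ we have $-Xu=-(x\cdot\nu)u_\nu\le-c$. Lemma \ref{key}(b) with $K=-c$ gives $x\cdot Du\ge c|u|$.
\end{proof}

\subsection{Convergence}
By \eqref{C0} and Proposition \ref{dec}, along a sequence $\e\to0$ the functions $u^\e$ converge in $C^1_{\rm loc}(\bar E)$ to some $u\in C^{1,1}(\bar E)$ satisfying \eqref{C0} and \eqref{decay}. Since $F_\e\to F$ locally uniformly, $u$ is a viscosity solution of $F(D^2u)=0$. Thus $D^2u\in\p\Gamma_k$ wherever $u$ is twice differentiable, and $u$ is an admissible solution of \eqref{main}. Moreover $x\cdot Du\ge c|h|>0$ on $\bar E$. So all level sets are regular, and $u>-1$ in $E$.

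Let $v$ be another admissible solution, and suppose that $v>u$ somewhere. For small $s>0$, the function $v-u+s|x|^2$ has a local maximum in $E$. By Bony's maximum principle \cite{B}, its Hessian is at most $sI$ on a set of positive measure. There $F(D^2u)\ge F(D^2v)+s$, which is impossible. Exchanging $u$ and $v$ proves uniqueness.

\section{Asymptotic behavior at $\infty$}\label{s-asy}

It remains to prove \eqref{asym}. Put $u_r(x)=r^\al u(rx)$, so that $(u_r/\mu)(x)=(u/\mu)(rx)$. We must show that $u_r\to\gamma\mu$ in $C^2$ near $\Sn$ as $r\to\infty$.

The equation is nondegenerate at $\mu$. Indeed, $(S_k^{ij}(M_\theta))$ has the eigenvalue $\binom{n-1}{k-1}$ in the direction $\theta$. By Euler's identity and $S_k(M_\theta)=0$, its eigenvalue on $\theta^\perp$ is $\frac{n-k}{k(n-1)}\binom{n-1}{k-1}$. So
\[L_0=S_k^{ij}(M_\theta)\,\p_{ij}\]
is uniformly elliptic with smooth coefficients in $\R^n\setminus\{0\}$, and $L_0\mu=0$. By the convexity of $\bar\Gamma_k$, we have $S_k(M_\theta+tD^2u)\ge0$ for $t\ge0$. Differentiating at $t=0$ gives $L_0u\ge0$ almost everywhere. We use the weak and strong maximum principles for $W^{2,n}_{\rm loc}$ subsolutions \cite[Theorems 9.1 and 9.6]{GT}.

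\begin{lemma}\label{blow}
There is $\gamma>0$ such that $u_r\to\gamma\mu$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$.
\end{lemma}

\begin{proof}
For $r\ge R_0$ let $m(r)=\min_{\p B_r}u/\mu$. By \eqref{C0}, $0<m(r)\le R_0^\al$. The subsolution $u-m(r)\mu$ is nonpositive on $\p B_r$ and tends to zero at infinity, so it is nonpositive outside $B_r$. Hence $m$ is nondecreasing. Let $\gamma$ be its limit.

By \eqref{decay} and \eqref{C0}, the family $u_r$ is locally bounded in $C^{1,1}$. Any subsequential limit $v$ as $r\to\infty$ satisfies $L_0v\ge0$, and $\min_{\p B_s}v/\mu=\gamma$ for all $s>0$. Thus $v-\gamma\mu$ is a nonpositive subsolution which vanishes somewhere. The strong maximum principle gives $v=\gamma\mu$.
\end{proof}

To improve the convergence we use a special case of the main theorem of \cite{S}.

\begin{theorem}[Savin]\label{savin}
Let $B'\Subset B$ be concentric balls. Let $G(M,x)$ be continuous and nondecreasing in $M$, with $G(0,x)=0$. Suppose that, in a neighborhood of $\{0\}\times\bar B$, the function $G$ is smooth and $\p G/\p M$ is positive definite. Then there are $\delta,K>0$ such that every viscosity solution of $G(D^2v,x)=0$ in $B$ with $|v|\le\delta$ satisfies $\|v\|_{C^{2,1/2}(B')}\le K$.
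\end{theorem}

The implicit function theorem, applied to $S_k(M-F(M)I)=0$, shows that $F$ is smooth near the positive multiples of $M_\theta$. Its derivative at these matrices is a positive multiple of $(S_k^{ij}(M_\theta))$. So Theorem \ref{savin} applies to
\[G(M,x)=F(M+\gamma D^2\mu(x)),\qquad v=u_r-\gamma\mu,\]
on balls of radius $\frac12$ centered on $\Sn$, when $r$ is large. Hence $u_r-\gamma\mu$ is bounded in $C^{2,1/2}$ near $\Sn$. By Lemma \ref{blow} and the Arzel\`a--Ascoli theorem, it tends to zero in $C^2$ there. This completes the proof of Theorem \ref{thm}. \qed

\section{The monotone quantity}\label{s-mon}

Let $u$ be the solution of \eqref{main}. Extend $\nu$ to $\bar E$ as $Du/|Du|$, and put
\[\beta_0=\frac{n-2k}{n-k}=\frac{\al}{\al+1},\qquad q=2-\beta_0=\frac n{n-k},\]
\[a=(S_k^{ij}(D^2u)),\qquad w=|Du|^{\beta_0},\qquad Y=|Du|^{-q}Du.\]
Both $w$ and $Y$ are locally Lipschitz on $\bar E$, and almost everywhere
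\begin{equation}\label{DY}
Dw=\beta_0\,D^2u\,Y,\qquad DY=|Du|^{-q}(I-q\,\nu\otimes\nu)D^2u.
\end{equation}
Let $\omega$ be the measure on $\p\Omega$ with positive density $|Du|^k\sigma_{k-1}$. For large $r$ define
\[\Phi(r)=\int_{\p B_r}\big((1+u)\,aDw-w\,aDu\big)\cdot\theta.\]

For any square matrix $N$, let $S_j(N)$ be the sum of its principal minors of order $j$, and let $S_j^{il}=\p S_j/\p N_{il}$. Every locally Lipschitz vector field $Z$, with $(DZ)_{il}=\p_lZ_i$, satisfies the classical identity
\begin{equation}\label{piola}
\sum_l\p_l\big(S_j^{il}(DZ)\big)=0
\end{equation}
in the sense of distributions. For smooth $Z$ this follows from the antisymmetry of the Kronecker symbol in
$(j-1)!\,S_j^{il}(DZ)=\delta^{i\,i_2\dots i_j}_{l\,l_2\dots l_j}\,\p_{l_2}Z_{i_2}\cdots\p_{l_j}Z_{i_j}$,
and the general case follows by mollification. We also recall that for symmetric $M$,
\begin{equation}\label{rec}
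(S_{k+1}^{il}(M))=S_k(M)I-(S_k^{il}(M))\,M.
\end{equation}

\begin{proposition}\label{green}
Let $Q=\tr\big(a(D^2u)^2\big)-q\,\nu\cdot a(D^2u)^2\nu$ and $\Lambda=\al\gamma^{-1/\al}$. For large $r$,
\begin{equation}\label{mono}
\Phi(r)+\int_{\p\Omega}w\,d\omega=\beta_0\int_{E_r}(1+u)|Du|^{-q}Q.
\end{equation}
Moreover,
\begin{equation}\label{mass}
\omega(\p\Omega)=|\Sn|\binom{n-1}{k-1}(\al\gamma)^k,\qquad \lim_{r\to\infty}\Phi(r)=-\Lambda^{\beta_0}\omega(\p\Omega).
\end{equation}
\end{proposition}

\begin{proof}
We first claim that for every Lipschitz function $\zeta$ on $\bar E_r$,
\begin{equation}\label{G1}
\int_{E_r}aDu\cdot D\zeta=\int_{\p B_r}\zeta\,aDu\cdot\theta-\int_{\p\Omega}\zeta\,d\omega.
\end{equation}
Let $v$ be smooth and constant on $\p\Omega$. Then $\p_i(S_k^{ij}(D^2v)v_j)=kS_k(D^2v)$ by \eqref{piola}, and $S_k^{ij}(D^2v)v_j\nu_i=v_\nu^k\sigma_{k-1}$ on $\p\Omega$ by \eqref{tang}. So the analogue of \eqref{G1} holds for $v$, with the extra term $k\int\zeta S_k(D^2v)$ on the left. To approximate $u$ by such functions, identify $\bar E$ with $[0,\infty)\times\Sn$ by the coordinates $(t,\theta)$, where $t=\log g$. The odd extension of $1+u$ in $t$ is locally $C^{1,1}$, and we mollify it with a kernel even in $t$. The resulting functions vanish on $\p\Omega$ and converge to $1+u$ in $C^1(\bar E_r)$. Their Hessians converge boundedly almost everywhere, and uniformly near $\p B_r$. Passing to the limit proves \eqref{G1}.

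Since $S_k(D^2u)=0$, the bounded symmetric matrix $aD^2u$ is divergence free by \eqref{rec} and \eqref{piola}. So \eqref{DY} gives, in the sense of distributions,
\[\dv(aDw)=\beta_0\tr(aD^2u\,DY)=\beta_0|Du|^{-q}Q.\]
The bounded field $(1+u)aDw$ thus has bounded divergence in $E_r$. It is continuous near $\p B_r$ and tends to zero at $\p\Omega$. The divergence theorem therefore applies and gives
\[\int_{E_r}aDw\cdot Du+\beta_0\int_{E_r}(1+u)|Du|^{-q}Q=\int_{\p B_r}(1+u)\,aDw\cdot\theta.\]
Subtracting \eqref{G1} with $\zeta=w$ yields \eqref{mono}.

The model solution satisfies $|D(\gamma\mu)|^{\beta_0}=-\Lambda^{\beta_0}\gamma\mu$. Hence \eqref{asym} gives, uniformly on $\p B_r$,
\[r^{n-1}aDu\cdot\theta\to\binom{n-1}{k-1}(\al\gamma)^k,\qquad r^{n-1}a\big(Dw+\Lambda^{\beta_0}Du\big)\to0.\]
Also $u,w\to0$. These limits and \eqref{G1} with $\zeta=1$ prove \eqref{mass}.
\end{proof}

The Kato inequality of \cite{X} says that $Q\ge0$, so that $\Phi$ is nondecreasing. We prove it in an eigenbasis of the Hessian, which also shows when equality holds.

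\begin{proposition}[Kato's inequality]\label{kato}
Let $M\in\p\Gamma_k$, $a=(S_k^{ij}(M))$ and $|\nu|=1$. Then
\[\tr(aM^2)\ge q\,\nu\cdot aM^2\nu.\]
If equality holds, then either $\operatorname{rank}M<k$, or $M$ is a nonzero multiple of $M_\nu$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $M$, with eigenvalues $\lambda_i$. In this basis $aM^2$ is diagonal with entries $p_i\ge0$. By \eqref{rec} and Euler's identity, $P:=\sum p_i=-(k+1)S_{k+1}(M)$. Since
\[\tr(aM^2)-q\,\nu\cdot aM^2\nu=\sum_i(P-qp_i)\nu_i^2,\]
it suffices to show that $P\ge qp_i$ whenever $p_i>0$.

Fix such an $i$, and let $s_j$ be the elementary symmetric functions of the other $n-1$ eigenvalues. Then $p_i=s_{k-1}\lambda_i^2$ and $\lambda_is_{k-1}+s_k=0$. So $s_{k-1}>0$, $s_k\ne0$ and $p_i=-\lambda_is_k=s_k^2/s_{k-1}$. Newton's inequality gives
\[(k+1)s_{k+1}\le\frac{k(n-k-1)}{n-k}\,\frac{s_k^2}{s_{k-1}}=(k+1-q)p_i,\]
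and therefore
\[P=-(k+1)(\lambda_is_k+s_{k+1})=(k+1)(p_i-s_{k+1})\ge qp_i.\]
As $s_k\neq0$, equality in Newton's inequality forces the other $n-1$ eigenvalues to have a common value $\lambda\ne0$. Then $\lambda_i=-s_k/s_{k-1}=(1-\frac nk)\lambda$, that is, $M=\lambda M_{e_i}$.

Now suppose that equality holds in the proposition. If $P>0$, then $qp_i=P>0$ whenever $\nu_i\ne0$, so $M$ is a nonzero multiple of $M_{e_i}$ for each such $i$. Since $n\ge3$, this can hold for only one $i$, and $\nu=\pm e_i$. If $P=0$, then $S_k(M)=S_{k+1}(M)=0$. So $0$ is a multiple root of the $(n-k-1)$-th derivative of the real-rooted polynomial $\det(tI+M)$. By Rolle's theorem it is a root of $\det(tI+M)$ of multiplicity at least $n-k+1$, and $\operatorname{rank}M<k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\bar\omega=\omega/\omega(\p\Omega)$ and $\beta\ge\beta_0$. Let $r\to\infty$ in \eqref{mono} and use $Q\ge0$. Together with H\"older's inequality, this gives
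\begin{equation}\label{holder}
\Big(\int_{\p\Omega}|Du|^\beta d\bar\omega\Big)^{1/\beta}\ge\Big(\int_{\p\Omega}|Du|^{\beta_0}d\bar\omega\Big)^{1/\beta_0}\ge\Lambda.
\end{equation}
By the value of $\omega(\p\Omega)$ in \eqref{mass}, this is \eqref{mink}. If $\Omega=B_R(x_0)$, then $u=R^\al\mu(x-x_0)$ by uniqueness. So $\gamma=R^\al$ and $|Du|=\al/R=\Lambda$ on $\p\Omega$, and equality holds.

Conversely, suppose that equality holds in \eqref{mink} for some $\beta$. Then both inequalities in \eqref{holder} are equalities. Since $1+u>0$ in $E$, \eqref{mono} gives $Q=0$ almost everywhere. Note that $(I-q\,\nu\otimes\nu)M_\nu=I$. By \eqref{DY} and Proposition \ref{kato}, at almost every point either $DY=fI$ with $f\ne0$, or $\operatorname{rank}DY<k$. Set $f=0$ in the second case. Since $S_{k+1}^{il}$ is a linear combination of minors of order $k$, in both cases
\[S_{k+1}^{il}(DY)=\binom{n-1}{k}f^k\delta_{il}.\]
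By \eqref{piola}, $f^k$ is constant on the connected set $E$. The constant is not zero, because $D^2u$ is invertible near infinity by \eqref{asym}. So $DY=fI$ almost everywhere, and \eqref{piola} with $j=2$ shows that $f$ is a nonzero constant. Hence $Y=f\cdot(x-x_0)$ on $\bar E$ for some $x_0$. As $Y$ is normal to $\p\Omega$, the function $|x-x_0|$ is constant on the connected hypersurface $\p\Omega$. Thus $\Omega$ is a ball.
\end{proof}

\end{document}
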